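\documentclass[a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
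\newcommand{\vp}{\varphi}
\newcommand{\uI}{\underline{I}}
\newcommand{\uJ}{\underline{J}}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Signed Selmer groups and Mordell-Weil ranks]{Signed Selmer groups and the Mordell-Weil ranks of abelian varieties in cyclotomic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field in which the odd prime $p$ is unramified, with good supersingular reduction above $p$. Lei and Ponsinet bounded the Mordell-Weil ranks of $A$ in the cyclotomic $\Zp$-extension under two hypotheses: the signed Selmer groups are cotorsion, and the Coleman maps satisfy a non-vanishing condition at every high layer. We show that the Dieudonn\'e module always has a basis for which the second hypothesis can be dropped. We also prove a converse, by expressing the growth of the Selmer coranks exactly in terms of signed Selmer groups. Both results extend to every type of good reduction.
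\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $p$ be an odd prime and $F$ a number field in which $p$ is unramified. Write $F_\infty=\bigcup_n F_n$ for the cyclotomic $\Zp$-extension of $F$ and $\Lambda$ for its Iwasawa algebra. If $A$ is an abelian variety over $F$, the rank of $A(F_n)$ is expected to remain bounded as $n$ grows.

For good ordinary reduction above $p$, Mazur \cite{Maz72} derived this from a single hypothesis, namely that the Selmer group over $F_\infty$ is $\Lambda$-cotorsion. At supersingular primes that Selmer group is too large. Kobayashi \cite{Kob03} replaced it by plus and minus Selmer groups for elliptic curves over $\Q$ with $a_p=0$, and their cotorsion again bounds the rank. B\"uy\"ukboduk and Lei \cite{BL17} constructed signed Selmer groups $\sel_{\uI}(A^\vee/F_\infty)$ in every dimension. These depend on a basis of the Dieudonn\'e module of $A$ that is compatible with the Hodge filtration, and on an index $\uI$ which selects half of the basis vectors.

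Lei and Ponsinet \cite[Theorem~3.4]{LP20} proved that, for supersingular $A$, the ranks are bounded if these groups are cotorsion and if, in addition,
\begin{equation}\label{eq:LP}
\sum_{\uJ}\bigl(H_{\uI_0,\uJ,n}\col_{T,\uJ}(\mathbf{c})\bigr)(\theta)\neq0
\end{equation}
for the characters $\theta$ of order $p^n$ with $n\gg0$. Here the $H_{\uI_0,\uJ,n}$ are minors of an explicit product of $n$ matrices, and the $\col_{T,\uJ}(\mathbf{c})$ are determinants of Coleman maps. Cotorsion makes these determinants non-zero, but the terms of the sum might cancel. Lei and Ponsinet excluded cancellation when the Frobenius is block anti-diagonal, and also when it is block anti-diagonal modulo $p$ and the signed $\mu$-invariants agree. Later, Lei and Lim \cite{LL} showed that cotorsion alone suffices for elliptic curves, with mixed reduction allowed, that descend to a field in which $p$ splits completely. The work of Dion and Ray \cite{DR} on $\Zp^2$-extensions retains a hypothesis like \eqref{eq:LP} and verifies it in the block anti-diagonal case.

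In this article we remove the hypothesis \eqref{eq:LP}, with no assumption on the Frobenius or on $\mu$-invariants. We allow any good reduction above $p$. For supersingular $A$, our groups $\sel_{\uI}$ are exactly those of \cite{BL17,LP20}, and the integer $m$ below is the least one for which the $m$-th power of the Frobenius is a scalar. The general definitions are in \S\ref{sub:dieudonne} and \S\ref{sub:signed}. We write $\sel_0$ for the fine Selmer group.

\begin{theoA}[Theorem~\ref{thm:main}]
Suppose that $A$ has good reduction above $p$. There exist a Hodge-compatible basis of the Dieudonn\'e module and indices $\uJ_1,\dots,\uJ_m$, constructed from the local data at $p$ alone, with the following property. If the groups $\sel_{\uJ_a}(A^\vee/F_\infty)$, $1\le a\le m$, are $\Lambda$-cotorsion, then the corank of $\sel_p(A^\vee/F_n)$ is bounded and $A(F_\infty)$ is finitely generated. For the last conclusion it is enough that the quotients $\sel_{\uJ_a}/\sel_0$ be cotorsion.
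\end{theoA}

The index $\uJ_a$ corresponds to a member of an explicit family $\UU_a$ of subspaces of the Dieudonn\'e module. Such a family $\UU_n$ is defined for every integer $n$, and each $U\in\UU_n$ has a signed Selmer group $\sel_U$. Taken together, these groups determine the growth of the Selmer coranks.

\begin{theoB}[Theorem~\ref{thm:formula} and Corollary~\ref{cor:iff}]
Let $r_n$ be the least $\Lambda$-corank of $\sel_U(A^\vee/F_\infty)$ for $U\in\UU_n$. It depends only on $n$ modulo $m$, and
\[
\corank_{\Zp}\sel_p(A^\vee/F_n)-\corank_{\Zp}\sel_p(A^\vee/F_{n-1})\ \ge\ r_n\,(p^n-p^{n-1})
\]
for all $n\ge1$, with equality for $n\gg0$. In particular, the Selmer coranks are bounded if and only if each of $\UU_1,\dots,\UU_m$ contains a subspace whose signed Selmer group is cotorsion.
\end{theoB}

For supersingular elliptic curves over $F$, and for the abelian varieties of $\GL_2$-type considered in \cite{LP20}, one may keep the basis used there. Two signed Selmer groups then suffice, and no hypothesis on $\mu$-invariants is needed (Corollary~\ref{cor:special}).

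We do not prove that any signed Selmer group is cotorsion, so the finite generation of $A(F_\infty)$ remains conditional. Nor do we prove Theorem~A for an arbitrary basis. In \S\ref{sub:basis} we show that the local statement behind it is false in that generality.

The proof avoids computing the valuations of the terms of \eqref{eq:LP}. We show instead that vanishing at infinitely many layers forces the Coleman maps into a subspace defined by the filtered Frobenius module. Wintenberger's splitting of the Hodge filtration \cite{Win84} respects all such subspaces, and this lets the signed Selmer groups detect them. The comparison between the zeros and the growth of a determinant in \S\ref{sub:zeros} is modelled on the work of Perrin-Riou \cite{PR00b} and Berger \cite{Ber05} on universal norms. The module $\NN(W)$ of \S\ref{sub:coleman} is a form of the Wach module \cite{Ber04}, for which Wintenberger's splitting was already used by Dorat \cite{Dor}. The symmetrized cyclotomic polynomials that we use when the reduction has an ordinary part come from Sprung \cite{Spr17}.

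\section{Abelian varieties and Coleman maps}

This section is local at $p$. Its goal is Theorem~\ref{thm:local}, which computes the rank of a module of Coleman images at the high layers of the tower.

\subsection{Cyclotomic extension and Iwasawa algebra}\label{sub:iwasawa}

Every prime $v\mid p$ of $F$ is totally ramified in $F_\infty$, and we keep the letter $v$ for the primes above it. A topological generator of $\gal(F_\infty/F)$ identifies $\Lambda$ with $\Zp[[X]]$. Let $\HH\subset\Qp[[X]]$ be the ring of series converging on the open unit disc. Its bounded elements form the principal ideal domain $R=\Lambda[1/p]$.

Put $\omega_n=(1+X)^{p^n}-1$. For $n\ge1$, put $\Phi_n=\omega_n/\omega_{n-1}$ and $K_n=R/\Phi_n=\HH/\Phi_n$. The localization $\HH_n$ of $\HH$ at $(\Phi_n)$ is a discrete valuation ring, whose valuation we denote by $\ord_{\Phi_n}$. A non-zero element of $R$ is divisible by only finitely many $\Phi_n$.

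For $c\in\Zp$, write $f^{[c]}=f((1+X)^c-1)$. For $n\ge0$, let $\|\cdot\|_n$ be the Gauss norm of radius $p^{-1/(p^n(p-1))}$. It is multiplicative, so it extends to $\Frac\HH$, and on $\HH$ it increases with $n$. We have $\|f^{[p]}\|_{n+1}=\|f\|_n$. If $c\in\Zp^\times$, then $f\mapsto f^{[c]}$ preserves $\|\cdot\|_n$ and the ideal $(\Phi_n)$. Finally,
\begin{equation}\label{eq:norms}
\|\Phi_i\|_0=p^{-1},\qquad \|\Phi_i\|_n\le1,\qquad \|\Phi_1\cdots\Phi_n\|_n=\|\omega_n/X\|_n\ge p^{-1/(p-1)}.
\end{equation}
The norm of a vector or a matrix is the largest norm of its entries.

\subsection{Dieudonn\'e modules}\label{sub:dieudonne}

Let $A$ be an abelian variety of dimension $g$ over $F$ with good reduction at every $v\mid p$, and let $T$ be its $p$-adic Tate module. Put $f_v=[F_v:\Qp]$ and $d=g[F:\Q]$.

A \emph{strongly divisible module} is a free $\Zp$-module $\bE$ of finite rank, with a finite decreasing filtration by direct summands and an automorphism $\vp$ of $\bE[1/p]$, such that $\sum_i p^{-i}\vp(\Fil^i\bE)=\bE$. A tensor product of such modules is strongly divisible. Let $\bD_v$ be the Dieudonn\'e module of $T$ at $v$, as in \cite[\S1.4]{LP20}, regarded as a $\Zp$-module. Put
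\[
\bD=\bigoplus_{v\mid p}\bD_v,\qquad D_v=\bD_v[1/p],\qquad D=\bD[1/p].
\]
Then $\bD$ is strongly divisible of rank $2d$, with $\Fil^{-1}\bD=\bD$ and $\Fil^1\bD=0$, and $\Fil^0\bD_v$ has rank $gf_v$. The slopes of $\vp$ lie in $[-1,0]$. We call $A$ \emph{supersingular} if they all equal $-1/2$.

Let $\Omega\subset\overline{\Q}_p^\times$ be the group generated by the quotients of pairs of eigenvalues of $\vp$ on $D$. We define $m$ to be the order of the torsion subgroup of $\Omega$.

\begin{lemm}\label{lem:SML}
Let $u(n)=\alpha^n\sum_{\beta\in\Omega}c_\beta(n)\beta^n$ for $n\in\Z$, where $\alpha\ne0$ and the $c_\beta$ are polynomials, almost all zero. On each residue class modulo $m$, the function $u$ either vanishes identically or has finitely many zeros.
\end{lemm}

\begin{proof}
The $m$-th powers in $\Omega$ form a torsion-free group. Hence $j\mapsto u(a+mj)$ is a linear recurrence in which no quotient of distinct characteristic roots is a root of unity. The assertion is then the Skolem-Mahler-Lech theorem \cite{Lec53}.
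\end{proof}

An endomorphism $h$ of $D$ acts on $D^{\otimes k}$ by $h^{\otimes k}$, which we still write $h$. We regard exterior powers as spaces of antisymmetric tensors. For a subspace $Z\subset D^{\otimes k}$ of dimension $r$, with the induced filtration, let $t_H(Z)=\sum_i i\dim\gr^iZ$. This is also the filtration degree of the line $\bigwedge^rZ\subset D^{\otimes kr}$.

Suppose that $\vp^mZ=Z$. Let $\bE_m$ be the strongly divisible module with basis $(e_i)_{i\in\Z/m}$, filtration concentrated in degree $0$, and $\vp e_i=e_{i+1}$. Put
\[
\bE(Z)=\bigl(\bD^{\otimes k}\otimes\bE_m\bigr)\cap\bigoplus_{i\in\Z/m}\vp^iZ\otimes e_i .
\]

\begin{lemm}\label{lem:wa}
If $\vp^mZ=Z$, then
\begin{equation}\label{eq:wa}
\sum_{a=1}^m t_H(\vp^{-a}Z)\le\ord_p\det(\vp^m|Z),
\end{equation}
with equality if and only if $\bE(Z)$ is strongly divisible.
\end{lemm}

\begin{proof}
The space $\bE(Z)[1/p]$ is $\vp$-stable and $\bD^{\otimes k}\otimes\bE_m$ is strongly divisible. So $\sum_ip^{-i}\vp(\Fil^i\bE(Z))$ is a sublattice of $\bE(Z)$. Computing in a basis adapted to the filtration, we find that its index is $p^s$, where $s$ is the right side of \eqref{eq:wa} minus the left side.
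\end{proof}

We call $Z$ \emph{extremal} if $\vp^mZ=Z$ and \eqref{eq:wa} is an equality. In that case every $\vp^iZ$ is extremal.

\subsection{Splittings of the Hodge filtration}\label{sub:splittings}

A \emph{splitting} is a choice of a complement $\bD_v^-$ to $\Fil^0\bD_v$ in $\bD_v$ for every $v\mid p$. Put $D^-=\bigoplus_v\bD_v^-[1/p]$. Let $\mu(t)$ act as $1$ on $\Fil^0D$ and as $t$ on $D^-$. Strong divisibility says that
\[
C=\vp\,\mu(p)\in\GL(\bD).
\]
The \emph{weight $j$} part of $D^{\otimes k}$ is the subspace where $\mu(t)$ acts as $t^j$. Thus $\Fil^{-j}D^{\otimes k}$ is the sum of the parts of weight at most $j$.

\begin{defi}
A splitting is \emph{Tannakian} if $\mu(t)$ preserves every extremal subspace of $D^{\otimes k}$, for all $k\ge1$ and $t\in\Qp^\times$.
\end{defi}

\begin{prop}\label{prop:exist}
A Tannakian splitting exists.
\end{prop}

\begin{proof}
Wintenberger \cite{Win84} attaches to every strongly divisible module a grading that splits its filtration, in such a way that morphisms preserve the gradings and the grading of a tensor product is the tensor product of the gradings. Take this splitting on each $\bD_v$. If $Z$ is extremal, then $\bE(Z)\to\bD^{\otimes k}\otimes\bE_m$ is a morphism of strongly divisible modules by Lemma~\ref{lem:wa}. Hence $\bE(Z)$ is a graded submodule. As $\bE_m$ lies in degree $0$, it follows that $Z$ is graded.
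\end{proof}

Given a splitting, we define for $n\in\Z$
\[
\nu_n(t)=\vp^n\mu(t)\vp^{-n}.
\]
Let $G\subset\GL(D)$ be the algebraic group over $\Qp$ generated by the cocharacters $\nu_n$, and let
\[
\UU_n=\{\,h\,\vp^nD^-:\ h\in G(\Qp)\,\}.
\]
The group $G$ is normalized by $\vp$ and preserves each $D_v$. So every $U\in\UU_n$ is a sum $\bigoplus_vU_v$ with $U_v\subset D_v$ of dimension $gf_v$.

A basis of $\bD$ is \emph{adapted} to the splitting if it is a union of bases $(u_{v,i})_{1\le i\le2gf_v}$ of the $\bD_v$ whose first half spans $\Fil^0\bD_v$ and whose second half spans $\bD_v^-$. The Hodge-compatible bases used in \cite{LP20} are precisely the bases adapted to some splitting. An \emph{index} is a tuple $\uI=(I_v)_{v\mid p}$ with $I_v\subset\{1,\dots,2gf_v\}$ and $\sum_v|I_v|=d$. We let $U_{\uI}\subset D$ be the span of the $u_{v,i}$ with $i\notin I_v$.

\begin{prop}\label{prop:basis}
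Every splitting has an adapted basis such that, for each $n\ge1$, there is an index $\uJ_n$ with $U_{\uJ_n}\in\UU_n$.
\end{prop}

\begin{proof}
Let $\GG$ be the group smoothening of the schematic closure of $G$ in $\GL(\bD)$ \cite[\S7.1, Theorem~5]{BLR90}. It is a smooth affine group scheme over $\Zp$ with generic fibre $G$, and every morphism from a smooth $\Zp$-scheme to that closure factors uniquely through $\GG$. In particular, a cocharacter of $\GL(\bD)$ whose generic fibre lands in $G$ is a cocharacter of $\GG$.

We use two standard facts. First, the maximal split tori of $\GG_{\Fp}$ are conjugate under $\GG(\Fp)$ \cite[Theorem~C.2.3]{CGP15}. Second, a homomorphism from a split torus to $\GG_{\Fp}$ lifts to $\GG$, and any two lifts are conjugate under $\GG(\Zp)$. This is Hensel's lemma applied to the scheme of homomorphisms and to the transporter, both of which are smooth \cite[Exp.~XI, 4.2 and 5.2]{SGA3}.

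Lift a maximal split torus of $\GG_{\Fp}$ to a homomorphism $S\to\GG$, with $S$ a split torus over $\Zp$. Since $\GG(\Zp)\to\GG(\Fp)$ is onto, every cocharacter of $\GG$ is $\GG(\Zp)$-conjugate to one that factors through $S$. After conjugating $S\to\GG$, we may assume that $\mu$ factors through $S$. Choose a basis of eigenvectors of $S$ in each $\bD_v$. Suitably ordered, it is adapted to the splitting.

Now $C^n=\nu_1(p)\cdots\nu_n(p)\,\vp^n$. Hence $C^nD^-\in\UU_n$, and $C^n\mu C^{-n}$ is a cocharacter of $\GG$. Let $h\in\GG(\Zp)$ conjugate it into $S$. The resulting cocharacter acts as $t$ on $hC^nD^-$ and as $1$ on a complement. So $hC^nD^-$, which lies in $\UU_n$, is spanned by basis vectors.
\end{proof}

\subsection{Coleman maps and logarithmic matrices}\label{sub:coleman}

Fix a splitting. Let $\eta\le1$ be the largest difference between two slopes of $\vp$, and put
\[
q_n=\begin{cases}\Phi_n&\text{if }\eta<1,\\ (1+X)^{-p^{n-1}(p-1)/2}\,\Phi_n&\text{if }\eta=1.\end{cases}
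\]
In both cases $q_{n+1}=q_n^{[p]}$ and $q_1\equiv p\bmod X$. In the second case $q_1\equiv p\bmod X^2$. Define
\[
C_n=\mu(q_n)C^{-1},\qquad H_n=C_n\cdots C_1,\qquad M_n=\vp^nH_n=\nu_n(q_n/p)\cdots\nu_1(q_1/p).
\]

We have $\nu_n(t)-1=(t-1)\vp^n(1-\mu(0))\vp^{-n}$, and $\vp^n(1-\mu(0))\vp^{-n}$ has norm $O(p^{\eta n})$. On a fixed closed disc of radius less than $1$, the norm of $\omega_n$ is $O(p^{-n})$. So the norm of $q_n/p-1$ is $O(p^{-n})$ in the first case and $O(p^{-2n})$ in the second. Therefore $\nu_n(q_n/p)\to1$, and the \emph{logarithmic matrix}
\[
M=\lim_nM_n\in\HH\otimes\End(D)
\]
exists. We have $M(0)=1$, and $\det M=\prod_n(q_n/p)^d$ vanishes only at the zeros of the $\Phi_n$. Since $q_i\equiv p\bmod\Phi_n$ for $i>n$,
\begin{equation}\label{eq:Mmod}
M\equiv\nu_n(0)\,\nu_{n-1}(q_{n-1}/p)\cdots\nu_1(q_1/p)\mod\Phi_n .
\end{equation}

For $W=D^{\otimes k}$, put
\[
\NN(W)=M\cdot(R\otimes W),\qquad\FF_n(W)=\sum_{j\ge0}\Phi_n^j\HH_n\otimes\Fil^{-j}W .
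\]

\begin{prop}\label{prop:N}
For all $n\ge1$, we have
\begin{equation}\label{eq:lattice}
\vp^{-n}M\cdot(\HH_n\otimes W)=\FF_n(W).
\end{equation}
An element $L\in\HH\otimes W$ lies in $\NN(W)$ if and only if
\begin{enumerate}
\item[(i)] $\vp^{-n}L\in\FF_n(W)$ for all $n\ge1$, and
\item[(ii)] $\|\vp^{-n}L\|_n$ is bounded as $n$ varies.
\end{enumerate}
In particular, $\NN(W)$ is independent of the splitting, and it is stable under $L\mapsto L^{[c]}$ for $c\in\Zp^\times$.
\end{prop}

\begin{proof}
Letting $j\to\infty$ in $M_{n+j}=\vp^nM_j^{[p^n]}H_n$ gives
\begin{equation}\label{eq:funct}
\vp^{-n}M=M^{[p^n]}H_n=\mu(q_n)\cdot\bigl(\mu(q_n)^{-1}M^{[p^n]}\mu(q_n)\bigr)\cdot C^{-1}H_{n-1},
\end{equation}
where $H_0=1$. We have $M^{[p^n]}\equiv1\bmod\Phi_n$, and $\mu$ has weights $0$ and $1$ on $D$. So the middle factor has entries in $\HH_n$, and its determinant is a unit. The last factor is also invertible over $\HH_n$. As $\mu(q_n)(\HH_n\otimes W)=\FF_n(W)$, we obtain \eqref{eq:lattice}. Consequently (i) holds if and only if $M^{-1}L$ has no pole, that is, lies in $\HH\otimes W$.

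By \eqref{eq:norms}, we have $\|H_n\|_n\le1$ and $\|H_n^{-1}\|_n\le p^{1/(p-1)}$ in a basis of $\bD$. Moreover $\|(M^{[p^n]})^{\pm1}\|_n=\|M^{\pm1}\|_0$. By \eqref{eq:funct}, the norms $\|(\vp^{-n}M)^{\pm1}\|_n$ are therefore bounded. So (ii) holds if and only if $\|M^{-1}L\|_n$ is bounded. Together, (i) and (ii) say that $M^{-1}L\in R\otimes W$.
\end{proof}

Let $\coh^1_{\Iw}(F_v,T)=\varprojlim_n\coh^1(F_{n,v},T)$. The $R$-module $\bH_p=\bigoplus_{v\mid p}\coh^1_{\Iw}(F_v,T)[1/p]$ has rank $2d$. Write $\coh^1_{/f}(F_{n,v},T)$ for the quotient of $\coh^1(F_{n,v},T)$ by the Kummer image of the $p$-adic completion of $A(F_{n,v})$. The dual exponential map shows that
\[
Q_n=\bigoplus_{v\mid p}\coh^1_{/f}(F_{n,v},T)\otimes_\Lambda K_n
\]
has dimension $d$ over $K_n$.

Let $\LL\colon\bH_p\to\HH\otimes D$ be $\vp^{-1}$ times the direct sum of Perrin-Riou's big logarithm maps \cite{PR94}, taken at the trivial character of $\gal(F(\mu_p)/F)$. It is $R$-linear, and we use the following known properties.
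\begin{enumerate}
\item[(P1)] $\LL$ is injective. Indeed, in the description of \cite[Definition~3.4]{LLZ11}, its kernel at $v$ comes from the invariants of $T$ over $F_v(\mu_{p^\infty})$, which vanish by \cite{Ima75}.
\item[(P2)] For $n\ge1$, the class of $\vp^{-n}\LL(z)$ modulo $\Phi_n$ lies in $K_n\otimes\Fil^0D$. It is zero if and only if $z$ maps to zero in $Q_n$. This is the interpolation formula at characters of conductor $p^{n+1}$ \cite[Theorem~B.5]{LZ14}.
\item[(P3)] The component of $\LL(z)$ in the part of $D$ of slope $-s$ is a distribution of order $s$, that is, its norm $\|\cdot\|_n$ is $O(p^{ns})$ \cite[Proposition~4.8]{LZ14}.
\end{enumerate}
On the part of slope $-s$, the norm of $\vp^{-n}$ is $O(p^{-ns})$. So (P2), (P3) and Proposition~\ref{prop:N} give $\LL(\bH_p)\subset\NN(D)$. We define the \emph{Coleman map}
\[
\col=M^{-1}\LL\colon\bH_p\longrightarrow R\otimes D .
\]
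It is a direct sum of maps $\col_v$, and its cokernel is torsion by (P1).

When $A$ is supersingular, $\vp M$ is the logarithmic matrix of \cite{BL17,LP20}. The coordinates of $\col$ in an adapted basis are then the Coleman maps $\col_{T,v,i}$ of those papers, taken over $F_\infty$.

\subsection{Vanishing at infinitely many layers}\label{sub:zeros}

In this subsection the splitting is Tannakian. We begin with the elements of $\NN(W)$ that take their values in a line.

\begin{lemm}\label{lem:line}
Let $W=D^{\otimes k}$. Let $y\in W$ and $\delta\in\HH$ be non-zero, with $\delta y\in\NN(W)$. For $n\in\Z$, let $j_n$ be the least integer such that $\vp^{-n}y\in\Fil^{-j_n}W$. Then
\begin{enumerate}
\item $\ord_{\Phi_n}\delta=j_n$ for $n\gg0$;
\item $y$ is an eigenvector of $\nu_n(t)$ for all $n\in\Z$ and all $t$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:lattice}, we have $\ord_{\Phi_n}\delta\ge j_n$ for all $n\ge1$. If the inequality is strict, then $\Phi_n$ divides $M^{-1}\delta y$. This is a non-zero element of $R\otimes W$, so (1) follows.

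Let $b_n$ be the maximum of the $j_i$ over $i\equiv n\bmod m$, and let $b=b_1+\dots+b_m$. Apply Lemma~\ref{lem:SML} to the coordinates of $\vp^{-i}y$ in $W/\Fil^{-b_n+1}W$. It shows that $j_n=b_n$ for all but finitely many $n$. Hence $j_1+\dots+j_n=bn/m+O(1)$.

Write $\delta=\delta_n\prod_{i=1}^n(\Phi_i/p)^{j_i}$ with $\delta_n\in\HH$. By \eqref{eq:norms}, we have $\|\delta_n\|_n\ge\|\delta_n\|_0=\|\delta\|_0$. Since $0\le j_i\le k$, a second use of \eqref{eq:norms} gives
\[
\|\delta\|_n\ \ge\ \|\delta\|_0\;p^{-k/(p-1)}\;p^{\,j_1+\dots+j_n}.
\]
Condition (ii) of Proposition~\ref{prop:N} now yields $\|\vp^{-n}y\|=O(p^{-bn/m})$. In other words, the vectors $(p^b\vp^m)^{-i}y$, for $i\ge0$, are bounded.

Let $Z$ be the $\Qp$-span of these vectors, so that $\vp^mZ=Z$. Their $\Zp$-span is a lattice in $Z$ that is stable under $(p^b\vp^m)^{-1}$. Hence $\ord_p\det(\vp^m|Z)\le-b\dim Z$. On the other hand, $\vp^{-a}Z\subset\Fil^{-b_a}W$, so $t_H(\vp^{-a}Z)\ge-b_a\dim Z$. With Lemma~\ref{lem:wa}, we get
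\[
-b\dim Z\ \le\ \sum_{a=1}^mt_H(\vp^{-a}Z)\ \le\ \ord_p\det(\vp^m|Z)\ \le\ -b\dim Z .
\]
All these inequalities are thus equalities. So for each $n\in\Z$, the space $\vp^{-n}Z$ is extremal and its filtration has the single jump $-b_n$. The splitting is Tannakian, so $\mu(t)$ preserves $\vp^{-n}Z$, and must act on it as $t^{b_n}$. Therefore $\nu_n(t)y=t^{b_n}y$.
\end{proof}

For $f\in R\otimes W$, let $Y_f\subset W$ be the span of the $G(\Qp)$-orbits of the Taylor coefficients of $f$.

\begin{prop}\label{prop:zeros}
Let $W=D^{\otimes k}$ and $f\in R\otimes W$.
\begin{enumerate}
\item The dimension of $\nu_n(0)Y_f$ depends only on $n$ modulo $m$.
\item If $n\ge1$ and $\nu_n(0)Y_f=0$, then $\Phi_n$ divides $Mf$.
\item For $n\gg0$, if $\Phi_n$ divides $Mf$, then $\nu_n(0)Y_f=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $f\ne0$. The operator $\nu_n(t)$ is polynomial in $t$. So a subspace of $W$ that is stable under $G(\Qp)$ is, after extension of scalars, stable under $\nu_n(t)$ for every $t$, including $t=0$. Over $\Frac\HH$ it is therefore stable under $M$, and hence under $M^{-1}$. In particular, (2) follows from \eqref{eq:Mmod}.

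The operator $\nu_n(0)$ is a projector of $W$ onto $\vp^n\Fil^0W$, and it preserves $Y_f$. If $\pi$ is a fixed projector of $W$ onto $Y_f$, then
\begin{equation}\label{eq:trace}
\dim\nu_n(0)Y_f=\dim(Y_f\cap\vp^n\Fil^0W)=\tr(\vp^n\mu(0)\vp^{-n}\pi).
\end{equation}
This function of $n$ takes finitely many values. On each class modulo $m$ it takes some value infinitely often, and Lemma~\ref{lem:SML} shows that it is constant there. This proves (1).

For (3), put $L=Mf$. Let $Y$ be the span of the Taylor coefficients of $L$, and let $r=\dim Y$. We can choose a basis $y_1,\dots,y_r$ of $Y$ such that $L=\sum_iL_iy_i$, where the non-zero series $L_i$ have distinct orders of vanishing $e_i$ at $X=0$. With $c=1+p$ and $y=y_1\wedge\dots\wedge y_r$, we have
\begin{equation}\label{eq:wedge}
L\wedge L^{[c]}\wedge\dots\wedge L^{[c^{r-1}]}=\delta\,y,\qquad\delta=\det\bigl(L_i^{[c^{j-1}]}\bigr)_{i,j}.
\end{equation}
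The coefficient of $X^{e_1+\dots+e_r}$ in $\delta$ is a non-zero multiple of the Vandermonde determinant of the distinct numbers $c^{e_i}$. So $\delta\ne0$. Each factor on the left of \eqref{eq:wedge} lies in $\NN(W)$ by Proposition~\ref{prop:N}, hence $\delta y\in\NN(D^{\otimes kr})$.

By Lemma~\ref{lem:line}(2), every $\nu_n$ preserves the line $\bigwedge^rY$. So $Y$ is stable under $G$. By the first paragraph, $f=M^{-1}L$ has its coefficients in $Y$, and $L=Mf$ has its coefficients in $Y_f$. Thus $Y=Y_f$.

Suppose now that $\Phi_n$ divides $L$. Then it divides every $L^{[c^j]}$. Choose a basis of $\vp^{-n}Y$ adapted to the induced filtration, and let $-i_1,\dots,-i_r$ be the filtration degrees of its members. The integer $j_n$ attached to $y$ in Lemma~\ref{lem:line} is $i_1+\dots+i_r$. This basis extends to a basis of $W$ adapted to the filtration. So, by Proposition~\ref{prop:N}(i), the $s$-th coordinate of each $\vp^{-n}L^{[c^j]}$ is divisible by $\Phi_n^{i_s}$. It is also divisible by $\Phi_n$. Taking the determinant gives
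\[
\ord_{\Phi_n}\delta\ \ge\ \sum_{s=1}^r\max(i_s,1)\ =\ j_n+\dim(Y\cap\vp^n\Fil^0W).
\]
For $n\gg0$, Lemma~\ref{lem:line}(1) forces the last dimension to be zero. By \eqref{eq:trace}, this proves (3).
\end{proof}

Let $N$ be an $R$-submodule of $R\otimes D$. We write $\rho_n(N)$ for the dimension of the image of $M\cdot N$ in $K_n\otimes D$. For a subspace $U\subset D$, we write $\rho_U(N)$ for the rank of the image of $N$ in $R\otimes(D/U)$.

\begin{theo}\label{thm:local}
The integer $\max_{U\in\UU_n}\rho_U(N)$ depends only on $n$ modulo $m$. For all $n\ge1$,
\[
\rho_n(N)\le\max_{U\in\UU_n}\rho_U(N),
\]
and equality holds for $n\gg0$.
\end{theo}

\begin{proof}
Fix a basis of $N$. For $1\le k\le2d$, let $B_k\subset R\otimes D^{\otimes k}$ be the finite set of exterior products of $k$ basis vectors. Then $\rho_n(N)\ge k$ if and only if $\Phi_n\nmid Mf$ for some $f\in B_k$.

For $h\in G(\Qp)$, the kernel of $\nu_n(0)h$ on $D$ is $U=h^{-1}\vp^nD^-$. So $\rho_U(N)\ge k$ if and only if $\nu_n(0)hf\ne0$ for some $f\in B_k$. Letting $h$ vary, we see that $\max_{U\in\UU_n}\rho_U(N)\ge k$ if and only if $\nu_n(0)Y_f\ne0$ for some $f\in B_k$. The three assertions now follow from the three parts of Proposition~\ref{prop:zeros}.
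\end{proof}

\section{Selmer groups}

We now express the ranks of the Selmer groups of $A^\vee$ through the integers $\rho_n$ and $\rho_U$. The splitting is arbitrary here. The arguments follow \cite[\S10]{Kob03} and \cite[\S2]{LP20}, except that we assume no cotorsion.

\subsection{Signed Selmer groups}\label{sub:signed}

Let $U=\bigoplus_vU_v$ be a subspace of $D$ of dimension $d$, with $U_v\subset D_v$. Local duality pairs $\coh^1(F_{\infty,v},A^\vee[p^\infty])$ perfectly with $\coh^1_{\Iw}(F_v,T)$. We define $\sel_U(A^\vee/F_\infty)$ to be the group of classes in $\coh^1(F_\infty,A^\vee[p^\infty])$ that are trivial at every place not above $p$ and, at each $v\mid p$, are orthogonal to
\[
\{z\in\coh^1_{\Iw}(F_v,T):\ \col_v(z)\in R\otimes U_v\}.
\]
Its Pontryagin dual is denoted by $\XX_U$. Given an adapted basis and an index $\uI$, we put $\sel_{\uI}=\sel_{U_{\uI}}$. For supersingular $A$, this is the signed Selmer group of \cite[\S2.1]{LP20}.

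\subsection{$p$-Selmer groups and fine Selmer groups}

Let $\sel_p(A^\vee/F_n)$ be the usual $p^\infty$-Selmer group. For $0\le n\le\infty$, let $\sel_0(A^\vee/F_n)$ be the group of classes in $\coh^1(F_n,A^\vee[p^\infty])$ that are locally trivial everywhere. We denote the Pontryagin duals by $\XX_p(F_n)$ and $\XX_0(F_n)$, and put
\[
\ell=\rank_\Lambda\XX_0(F_\infty),\qquad s_n=\dim_{K_n}\XX_p(F_n)\otimes_\Lambda K_n .
\]
Restriction and corestriction identify $\XX_p(F_{n-1})[1/p]$ with $\XX_p(F_n)[1/p]/\omega_{n-1}$. Therefore
\begin{equation}\label{eq:jump}
\corank_{\Zp}\sel_p(A^\vee/F_n)-\corank_{\Zp}\sel_p(A^\vee/F_{n-1})=s_n\,(p^n-p^{n-1}).
\end{equation}

\subsection{Poitou-Tate exact sequences}

Let $\Sigma$ consist of the archimedean places of $F$, the primes above $p$ and the primes of bad reduction. Let $F_\Sigma$ be the maximal extension of $F$ unramified outside $\Sigma$. The $R$-modules
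\[
\bH^i=\Bigl(\varprojlim_n\coh^i(F_\Sigma/F_n,T)\Bigr)[1/p]
\]
are finitely generated. From now on, $N\subset R\otimes D$ is the image of $\bH^1$ under localization at $p$ followed by $\col$.

Global duality \cite[Proposition~A.3.2]{PR00a} gives exact sequences
\begin{gather}
\bH^1\to\bH_p/\col^{-1}(R\otimes U)\to\XX_U[1/p]\to\XX_0(F_\infty)[1/p]\to0,\label{eq:PT1}\\
\coh^1(F_\Sigma/F_n,T)\to\bigoplus_{v\mid p}\coh^1_{/f}(F_{n,v},T)\to\XX_p(F_n)\to\XX_0(F_n)\to0.\label{eq:PT2}
\end{gather}
It also identifies $\XX_0(F_n)$ with the kernel of localization at $\Sigma$ on $\coh^2(F_\Sigma/F_n,T)$. The local groups $\coh^2(F_{n,w},T)$ are finite, and their limits are $\Lambda$-torsion. Hence
\begin{equation}\label{eq:H2}
\XX_0(F_n)[1/p]\cong\coh^2(F_\Sigma/F_n,T)[1/p],\qquad\rank_R\bH^2=\ell .
\end{equation}

\begin{lemm}\label{lem:signed}
We have $\rank_\Lambda\XX_U=\ell+d-\rho_U(N)$.
\end{lemm}

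\begin{proof}
The Coleman map embeds the second term of \eqref{eq:PT1} in $R\otimes(D/U)$, with torsion cokernel. So this term has rank $d$, and the image of $\bH^1$ in it has rank $\rho_U(N)$.
\end{proof}

\begin{lemm}\label{lem:finite}
We have $s_n\ge\ell+d-\rho_n(N)$ for all $n\ge1$, with equality for $n\gg0$.
\end{lemm}

\begin{proof}
Let $t_n=\dim_{K_n}\bH^2[\Phi_n]$, which is zero for $n\gg0$. Descent from $F_\infty$ to $F_n$ gives an exact sequence and an isomorphism
\begin{gather*}
0\to\bH^1/\Phi_n\to\coh^1(F_\Sigma/F_n,T)\otimes_\Lambda K_n\to\bH^2[\Phi_n]\to0,\\
\bH^2/\Phi_n\cong\coh^2(F_\Sigma/F_n,T)\otimes_\Lambda K_n .
\end{gather*}
Since $R$ is a principal ideal domain, \eqref{eq:H2} shows that $\XX_0(F_n)\otimes_\Lambda K_n$ has dimension $\ell+t_n$. By (P2), the image of $\bH^1$ in $Q_n$ has dimension $\rho_n(N)$. So the image of $\coh^1(F_\Sigma/F_n,T)\otimes_\Lambda K_n$ in $Q_n$ has dimension between $\rho_n(N)$ and $\rho_n(N)+t_n$.

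The functor $-\otimes_\Lambda K_n$ is exact on $\Lambda/\omega_n$-modules. Applying it to \eqref{eq:PT2}, we obtain
\[
\ell+d-\rho_n(N)\ \le\ s_n\ \le\ \ell+d-\rho_n(N)+t_n.\qedhere
\]
\end{proof}

The fine Selmer group plays no role in the growth of the Mordell-Weil rank.

\begin{lemm}\label{lem:MW}
If $\rho_n(N)=d$, then $A^\vee(F_n)$ and $A^\vee(F_{n-1})$ have the same rank.
\end{lemm}

\begin{proof}
The module $\bH^1$ surjects onto $Q_n$. By \eqref{eq:PT2}, the subgroup of $\sel_p(A^\vee/F_n)/\sel_0(A^\vee/F_n)$ killed by $\Phi_n$ is then finite.

If the rank increased from $F_{n-1}$ to $F_n$, there would be a point $P\in A^\vee(F_n)$ of infinite order with $\Phi_nP=0$. Let $v\mid p$. The group $A^\vee(F_{n,v})$ is the product of a finite group and a free $\Zp$-module, and $P$ has infinite order in it. So the image of $P\otimes\Qp/\Zp$ in $\coh^1(F_{n,v},A^\vee[p^\infty])$ is infinite. Its image in $\sel_p/\sel_0$ is therefore infinite and killed by $\Phi_n$, which is a contradiction.
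\end{proof}

\section{Growth of ranks}

\subsection{Bounding Mordell-Weil ranks using signed Selmer groups}

Fix a Tannakian splitting, which is possible by Proposition~\ref{prop:exist}, and put
\[
r_n=\min_{U\in\UU_n}\rank_\Lambda\XX_U .
\]
In view of \eqref{eq:jump}, the next result is the formula of Theorem~B.

\begin{theo}\label{thm:formula}
The integer $r_n$ depends only on $n$ modulo $m$. We have $s_n\ge r_n$ for all $n\ge1$, and $s_n=r_n$ for $n\gg0$.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:signed}, we have $r_n=\ell+d-\max_{U\in\UU_n}\rho_U(N)$. Now combine Theorem~\ref{thm:local} with Lemma~\ref{lem:finite}.
\end{proof}

\begin{coro}\label{cor:iff}
The following are equivalent.
\begin{enumerate}
\item[(a)] The corank of $\sel_p(A^\vee/F_n)$ is bounded.
\item[(b)] For each $a\in\{1,\dots,m\}$, there is $U\in\UU_a$ such that $\XX_U$ is $\Lambda$-torsion.
\item[(c)] For some $n\ge0$, the groups $\sel_p(A^\vee/F_n)$ and $\sel_p(A^\vee/F_{n+m})$ have the same corank.
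\item[(d)] We have $\ell=0$, and $\rho_n(N)=d$ for $n\gg0$.
\end{enumerate}
\end{coro}

\begin{proof}
By \eqref{eq:jump}, (a) means that $s_n=0$ for $n\gg0$, and (c) means that $m$ consecutive $s_n$ vanish. So (a) implies (c). By Theorem~\ref{thm:formula}, (c) implies that all the $r_n$ vanish, which is (b), and (b) implies (a). Since $\rho_n(N)\le d$, Lemma~\ref{lem:finite} shows that (a) and (d) are equivalent.
\end{proof}

\begin{rema}
Suppose that $A$ is supersingular and that $\ell=0$. In \cite{LP20}, $\mathbf{c}=(c_1,\dots,c_d)$ is a family generating a submodule of full rank in $\bH^1$. It generates $\bH^1/\Phi_n$ for $n\gg0$. The sum in \eqref{eq:LP} is the only coordinate of $H_n(\col c_1\wedge\dots\wedge\col c_d)$ that can be non-zero modulo $\Phi_n$. So for $n\gg0$, condition \eqref{eq:LP} says that $\rho_n(N)=d$. It is therefore a consequence of (b).
\end{rema}

\begin{prop}\label{prop:fg}
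Suppose that for each $a\in\{1,\dots,m\}$ there is $U\in\UU_a$ such that $\sel_U(A^\vee/F_\infty)/\sel_0(A^\vee/F_\infty)$ is $\Lambda$-cotorsion. Then $A(F_\infty)$ and $A^\vee(F_\infty)$ are finitely generated.
\end{prop}

\begin{proof}
For such a $U$, the module $\XX_U$ has rank $\ell$, so $\rho_U(N)=d$ by Lemma~\ref{lem:signed}. Theorem~\ref{thm:local} gives $\rho_n(N)=d$ for $n\gg0$. By Lemma~\ref{lem:MW}, the rank of $A^\vee(F_n)$ is constant for $n\ge n_0$, say. The same holds for the isogenous variety $A$.

The torsion subgroup of $A(F_\infty)$ is finite \cite{Ima75}. Let $e$ be its order. A point $P\in A(F_\infty)$ has a non-zero multiple in $A(F_{n_0})$, so $\sigma P-P$ is torsion for every $\sigma\in\gal(F_\infty/F_{n_0})$. Hence $eA(F_\infty)\subset A(F_{n_0})$, and $A(F_\infty)$ is finitely generated. The argument for $A^\vee$ is the same.
\end{proof}

\begin{theo}\label{thm:main}
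Take the basis and the indices $\uJ_1,\dots,\uJ_m$ that Proposition~\ref{prop:basis} provides for a Tannakian splitting.
\begin{enumerate}
\item If $\sel_{\uJ_a}(A^\vee/F_\infty)/\sel_0(A^\vee/F_\infty)$ is $\Lambda$-cotorsion for $1\le a\le m$, then $A(F_\infty)$ and $A^\vee(F_\infty)$ are finitely generated.
\item If $\sel_{\uJ_a}(A^\vee/F_\infty)$ is $\Lambda$-cotorsion for $1\le a\le m$, then in addition the corank of $\sel_p(A^\vee/F_n)$ is bounded.
\end{enumerate}
\end{theo}

\begin{proof}
Since $U_{\uJ_a}\in\UU_a$, this follows from Proposition~\ref{prop:fg} and Corollary~\ref{cor:iff}.
\end{proof}

\subsection{Special cases}

We now make the basis and the indices explicit under the assumption that
\begin{equation}\label{eq:special}
A\text{ is supersingular and }\ \bD=\Fil^0\bD\oplus\vp(\Fil^0\bD).
\end{equation}
The second condition says that the lower left block of each $C|_{\bD_v}$, in a Hodge-compatible basis, is invertible. It holds whenever these matrices are block anti-diagonal modulo $p$. In particular, \eqref{eq:special} holds for supersingular elliptic curves over $F$ and for the abelian varieties of $\GL_2$-type in \cite[\S3.3]{LP20}.

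We take the splitting $\bD_v^-=\vp(\Fil^0\bD_v)$, which is the one used in \cite{LP20} for those examples, and any adapted basis. Put $P_i=\vp^i\Fil^0D$. As in \cite{LP20}, let $\uI_0$ select the first half of each basis and $\uI_1$ the second half. Then $U_{\uI_0}=P_1$ and $U_{\uI_1}=P_0$.

\begin{lemm}\label{lem:special}
Under \eqref{eq:special}, this splitting is Tannakian. Moreover, $P_i\in\UU_n$ whenever $i\equiv n+1\bmod2$.
\end{lemm}

\begin{proof}
Let $Z\subset D^{\otimes k}$ be any subspace, of dimension $r\ge1$. Let $j_-$ and $j_+$ be the least and the greatest weight occurring in a generator of $\bigwedge^rZ\subset D^{\otimes kr}$. Then $t_H(Z)=-j_+$. Since $\vp\Fil^0D=D^-$, the space $\vp\Fil^{-j}D^{\otimes kr}$ is the sum of the parts of weight at least $kr-j$. So $t_H(\vp^{-1}Z)=j_--kr$, and
\[
t_H(Z)+t_H(\vp^{-1}Z)\le-kr .
\]
Equality holds only if $j_-=j_+$, in which case $\mu$ preserves $Z$.

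Now let $Z$ be extremal, and add up these inequalities for the spaces $\vp^{-a}Z$, $0\le a<m$. The left sides add up to $2\ord_p\det(\vp^m|Z)$, which equals $-mkr$ because $A$ is supersingular. So every inequality is an equality, and $\mu$ preserves $Z$.

For the second assertion, note that $\nu_i(t)$ acts as $1$ on $P_i$ and as $t$ on $P_{i+1}$. Write $x\in P_i$ as $x'-x''$ with $x'\in P_{i+2}$ and $x''\in P_{i+1}$. Then
\[
\nu_i(2)\nu_{i+1}(2)\,x=\nu_i(2)(2x+x'')=2x+2x''=2x'.
\]
Thus $P_i$ and $P_{i+2}$ lie in the same $G(\Qp)$-orbit. By definition, $\UU_n$ is the orbit of $P_{n+1}$.
\end{proof}

\begin{coro}\label{cor:special}
Assume \eqref{eq:special}.
\begin{enumerate}
\item If $\sel_{\uI_0}(A^\vee/F_\infty)$ and $\sel_{\uI_1}(A^\vee/F_\infty)$ are $\Lambda$-cotorsion, then the corank of $\sel_p(A^\vee/F_n)$ is bounded and $A(F_\infty)$ is finitely generated.
\item If $P_0\cap P_2=0$, the same conclusions hold as soon as one of these two groups is cotorsion.
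\item If $P_0=P_2$, which is the block anti-diagonal case, then the corank of $\sel_p(A^\vee/F_n)$ is bounded if and only if both groups are cotorsion.
\end{enumerate}
\end{coro}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:special}, Corollary~\ref{cor:iff} and Proposition~\ref{prop:fg}.

In case (2), both $P_{-1}$ and $P_2$ are graphs of isomorphisms $P_0\to P_1$. For $i\in\{-1,2\}$, the subspace $\mu(t)P_i$ therefore tends to $P_0$ as $t\to0$ and to $P_1$ as $t\to\infty$ in $\Qp^\times$. By Lemma~\ref{lem:signed}, the condition that $\XX_U$ be torsion is open in $U$. So it holds for some $\mu(t)P_{-1}$, which lies in $\UU_n$ for even $n$, and for some $\mu(t)P_2$, which lies in $\UU_n$ for odd $n$. We conclude as in (1).

In case (3), every $\nu_n$ preserves $P_0$ and $P_1$. So $\UU_n=\{P_{n+1}\}$, and the claim is the equivalence of (a) and (b) in Corollary~\ref{cor:iff}.
\end{proof}

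\subsection{The role of the basis}\label{sub:basis}

The proof of Theorem~\ref{thm:main} uses only one property of the module $N$, namely that $\rho_{U_{\uI}}(N)=d$ for certain indices $\uI$. We show that, in an arbitrary Hodge-compatible basis, this property does not imply \eqref{eq:LP}, even if it holds for every index.

Let $A$ be an elliptic curve over $\Q$ with $a_p=0$, so that $\vp^2=-1/p$. Let $\omega$ generate $\Fil^0\bD$. Applying to $\vp\omega$ the logarithmic matrix of the splitting $\Zp\vp\omega$, we get
\[
L=\prod_{n\ge1}\frac{\Phi_{2n}}{p}\cdot\vp\omega\ \in\ \NN(D).
\]
The cokernel of the Coleman map is torsion, so $\lambda L=\LL(z)$ for some $z\in\bH_p$ and some non-zero $\lambda\in R$.

Now take the basis $u_1=\omega$, $u_2=\vp\omega+c\,\omega$, where $0\ne c\in\Zp$, and let $M'$ be its logarithmic matrix. By Proposition~\ref{prop:N}, we have $M'^{-1}L\in R\otimes D$. Its value at $X=0$ is $\vp\omega=u_2-c\,u_1$. So both Coleman maps of this basis are non-zero on $z$. Nevertheless $\LL(z)$ is divisible by $\Phi_n$ for every even $n$, and the sum in \eqref{eq:LP} formed with $z$ vanishes at all these layers.

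\end{document}
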